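# A one-page proof that the stochastic sandpile on the complete graph fills the convex hull of the Abelian one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selig proved that the recurrent states of the stochastic sandpile model on a complete graph are the lattice points in the convex hull of the recurrent states of the Abelian sandpile model. We prove this, together with its level-by-level refinement, directly from the definitions of the two models. The proof uses no orientations, no previously known recurrence criterion and no theorem about polytopes. Its main point is that a stochastically recurrent state either is recurrent for the Abelian model or has two equal piles that can be pulled apart in either direction.

## 1. The theorem

Fix $n\ge 1$ and consider the complete graph on $\{0,1,\dots,n\}$ with sink $0$. A *configuration* $c\in\mathbb Z_{\ge0}^n$ places $c_i$ grains on each vertex $i\in[n]=\{1,\dots,n\}$. It is *stable* if $c_i\le n-1$ for all $i$. A vertex holding at least $n$ grains may *topple*.

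- In the **Abelian sandpile model** (ASM), it sends one grain to each of its $n$ neighbours.
- In the **stochastic sandpile model** (SSM), it sends one grain to each neighbour independently with probability $p\in(0,1)$ and keeps the rest. Thus every set of recipients has positive probability.

Grains sent to the sink disappear. Each model is a Markov chain on stable configurations: add a grain at a random vertex of $[n]$, each vertex having positive probability, and topple until the configuration is stable.

We take for granted only that these chains are well defined: toppling ends almost surely, and the law of the outcome does not depend on the order of topplings [4; 2, Theorem 2.2]. In the ASM it is therefore immaterial whether grains are added one at a time or all at once.

Let $\mathrm{DR}$ and $\mathrm{SR}$ be the sets of recurrent states of the ASM and the SSM. The configuration $m=(n-1,\dots,n-1)$ can be reached from every stable configuration by adding grains. So in either chain, *the recurrent states are the states reachable from $m$*. In particular, $\mathrm{DR}\subseteq\mathrm{SR}$. The *level* of $c$ is $\sum_i c_i-\binom n2$.

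**Theorem** (Selig [12, Section 4]). *For every $n\ge1$,*
$$\mathrm{SR}=\operatorname{conv}(\mathrm{DR})\cap\mathbb Z^n .$$
*The same equality holds when $\mathrm{SR}$ and $\mathrm{DR}$ are both restricted to the states of any one level.*

## 2. Earlier proofs and what is new

The only published proof I know of is Selig's. It has five ingredients.

1. The theorem of Chan, Marckert and Selig [2] that describes $\mathrm{SR}$ by orientations of the graph. Its proof tracks an orientation through a toppling history in one direction, and uses an induction over multigraphs in the other.
2. A theorem of Landau–Hakimi type [11, 7] that converts orientations into linear inequalities, proved in [12] by induction on edges.
3. The description of $\mathrm{DR}$ by the burning test and parking functions, due to Dhar [4] and to Cori and Rossin [3].
4. A lemma that moves a grain from the second largest pile to the largest, proved by finding and reversing a directed cycle of length 3 or 4. It is iterated until some pile has $n-1$ grains.
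5. A further strong induction on $n$, which cuts the configuration where the burning test fails and then reassembles it.

Other proofs can be assembled from results on polytopes. Items 4 and 5 can be replaced by Stanley's inequality description of the parking function polytope, reported in [1], together with Amanbayeva and Wang's description of its slices [1, Section 5]. One can also use the work on score vectors of Kirillov, Nenashev, Shapiro and Vaintrob [9] or, at level $0$, of Kolesnik and Sanchez [10]. These routes still need items 1 and 3, and they move the convexity argument into the quoted results.

**What is new is the proof below.** It rests on one two-line lemma, used twice.

- Items 1 and 2 are replaced by a direct passage between topplings and inequalities (Steps 1 and 2). Orientations never appear, and the graph never changes.
- Of item 3, only one short implication is needed, and it is proved (Step 3).
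- Items 4 and 5 are replaced by a single midpoint identity (Step 4).

## 3. The proof

For $x\in\mathbb Z^k$ and $A\subseteq[k]$, write $x(A)=\sum_{i\in A}x_i$. Call $x$ **admissible** if
$$x(A)\ge\binom{|A|}2\qquad\text{for all }A\subseteq[k],$$
and call $A$ **tight** for $x$ if equality holds. The empty set is tight, and taking singletons shows that admissible vectors are nonnegative. Let $L$ be the finite set of admissible vectors in $\mathbb Z^n$ with all entries at most $n-1$. We write $e_i$ for the $i$th unit vector.

**Lemma.** *If $A$ is tight for an admissible vector $x$, then $A=\{i: x_i<|A|\}$. Hence the tight sets are nested, and if $x_i=x_j$ then no tight set contains exactly one of $i$ and $j$.*

*Proof.* Let $a=|A|$. If $i\in A$, then $x_i=x(A)-x(A\setminus\{i\})\le\binom a2-\binom{a-1}2=a-1$. If $i\notin A$, then $x_i=x(A\cup\{i\})-x(A)\ge\binom{a+1}2-\binom a2=a$. ∎

### Step 1. $\mathrm{SR}\subseteq L$.

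The configuration $m$ is admissible, and adding grains preserves admissibility. It remains to consider a toppling at a vertex $v$ of an admissible configuration. This can lower the total on a set $A$ only if $v\in A$. In that case let $a=|A|$. Before the toppling, $A\setminus\{v\}$ holds at least $\binom{a-1}2$ grains and $v$ holds at least $n$. At most $n+1-a$ grains leave $A$, so at least $\binom{a-1}2+a-1=\binom a2$ remain. ∎

### Step 2. $L\subseteq\mathrm{SR}$.

We prove the following by induction on $k=0,\dots,n$.

> $(\ast_k)$ If $c=(c_1,\dots,c_k)$ is admissible with entries at most $n-1$, then $(c_1,\dots,c_k,n-1,\dots,n-1)\in\mathrm{SR}$.

For $k=0$ this says $m\in\mathrm{SR}$. Let $k\ge1$. Choose a maximal set $S\subseteq[k-1]$, possibly empty, such that
$$y=(c_1,\dots,c_{k-1})-\sum_{i\in S}e_i$$
is admissible, and put $T=[k-1]\setminus S$. By maximality and integrality, each element of $T$ lies in a set that is tight for $y$. These sets are nested by the Lemma, so the largest tight set $A$ contains $T$. With $a=|A|$, admissibility of $c$ gives
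$$\binom{a+1}2\le c(A)+c_k=\binom a2+(a-|T|)+c_k,\qquad\text{that is,}\qquad |T|\le c_k .$$

By induction, $(y_1,\dots,y_{k-1},n-1,\dots,n-1)\in\mathrm{SR}$. Add a grain at $k$, and let $k$ topple to all its neighbours except those in $T$. Then let each of $k+1,\dots,n$, which now holds $n$ grains, topple to the sink alone. The result is
$$(c_1,\dots,c_{k-1},|T|,n-1,\dots,n-1).$$
Adding $c_k-|T|$ grains at $k$ proves $(\ast_k)$. ∎

### Step 3. A stable $c$ lies in $\mathrm{DR}$ if, after relabelling the vertices, $c_i\ge i-1$ for all $i$.

In the ASM, add one grain to every vertex of $c$ and topple $n,n-1,\dots,1$ in this order. This is allowed, because vertex $i$ holds $c_i+1+(n-i)\ge n$ grains at its turn. Each vertex gains $n$ grains in all and loses $n$, so we return to $c$. Doing this $n-1$ times shows that $m+c$ stabilises to $c$. Thus $c$ is reachable from $m$. ∎

### Step 4. Every $c\in L$ is a convex combination of states in $\mathrm{DR}$ of the same level.

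We use downward induction on $\sum_i c_i^2$, which is bounded on $L$.

Suppose no value below $n-1$ occurs twice in $c$. Then the $i$th smallest entry of $c$ is at least $i-1$, so $c\in\mathrm{DR}$ by Step 3.

Otherwise $c_i=c_j\le n-2$ for some $i\ne j$. Put $c^\pm=c\pm(e_i-e_j)$, so that
$$c=\tfrac12c^++\tfrac12c^- .$$
The entries of $c^\pm$ are at most $n-1$. The sum $c^\pm(A)$ differs from $c(A)$ only if $A$ contains exactly one of $i$ and $j$, and then it differs by $1$. By the Lemma such a set is not tight for $c$, so $c^\pm\in L$. Both vectors have the same level as $c$, and their sum of squares is larger by $2$. The induction hypothesis applies to both. ∎

### Conclusion.

Steps 1, 2 and 4 give $\mathrm{SR}=L\subseteq\operatorname{conv}(\mathrm{DR})\cap\mathbb Z^n$. Conversely, $L$ contains $\mathrm{DR}$ and consists of all integer solutions of a system of linear inequalities, so it contains every lattice point of $\operatorname{conv}(\mathrm{DR})$.

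The statement for a single level follows too: Step 4 preserves the level, and a convex combination of states of one level has that level. This proves the Theorem. ∎

**Example.** Take $n=3$ and $c=(1,1,1)$. Step 2 reaches $c$ from $(0,1,2)$ by adding a grain at vertex $3$ and toppling it to vertices $0$ and $1$. Step 4 writes $c=\frac12(2,0,1)+\frac12(0,2,1)$.

## 4. A by-product

The same argument gives the main result of Section 5 of [12], which is proved there by a separate induction over multigraphs.

**Corollary** (Selig). *Let $n\ge3$. Suppose vertices $1$ and $2$ topple by the ASM rule and all other vertices by the SSM rule. Then the set of recurrent states is still $\mathrm{SR}$.*

*Proof.* Let $R$ be the set of recurrent states of this mixed model. Comparing the allowed topplings gives $\mathrm{DR}\subseteq R\subseteq\mathrm{SR}$. If $(c_1,c_2)$ is admissible, then $\max(c_1,c_2)\ge1$, so the states in $(\ast_2)$ lie in $\mathrm{DR}$ by Step 3. For $k\ge3$, the passage from $(\ast_{k-1})$ to $(\ast_k)$ topples only the vertices $k,\dots,n$. So the induction of Step 2, started at $k=2$, proves $L\subseteq R$. ∎

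## 5. Credit for the ideas

The admissibility inequalities are Landau's [11], and the equality $\mathrm{SR}=L$ is due to Selig [12], building on [2]. Arguing with tight sets is standard in polymatroid theory [5], and tight sets also occur in Selig's proof of item 2. Building a state one vertex at a time, while discarding surplus grains into the sink, follows [2]. Step 3 is one direction of Dhar's burning test [4].

The move $(a,a)\mapsto(a+1,a-1)$ in Step 4 is chip-firing on a line [8], and related moves are known not to leave certain permutohedra [6, Section 8]. Amanbayeva and Wang perturb two equal coordinates in one case of their analysis of slices [1, Section 5]. Selig also combines a state with a transposed copy of it, using the two largest piles. Using two equal piles is what removes the need for both the cycle argument and the induction on $n$.
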